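\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\oN}{\overline{N}}
\newcommand{\rmat}[1]{\mathbf{r}_{#1}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Heads of induced representations]{Heads and Socles of Induced Representations of Classical Groups}
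\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an arbitrary irreducible representation of a symplectic, orthogonal or unitary group over a local field, archimedean or not. We prove that $\pi \rtimes \sigma$ has a unique irreducible quotient whenever $\pi \times \pi$ is irreducible and one intertwining operator of a general linear group, independent of $\sigma$, has no pole. In particular, the Langlands quotient theorem for a maximal parabolic subgroup needs no hypothesis on $\sigma$.

When $\pi$ is a self-dual discrete series representation, we prove that the socle of $\pi \rtimes \sigma$ is multiplicity free of length at most two. This extends the Knapp--Stein--Goldberg description of unitary induction from tempered $\sigma$ to all unitary $\sigma$.

As a global application, square-integrable residues at $\re s \geq \frac12$ of Eisenstein series built from a cuspidal representation of $GL_m$ and a discrete automorphic representation of a classical group are irreducible, with no condition at the archimedean places.
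\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G_n$, $n \geq 0$, be a Witt tower of symplectic, orthogonal or unitary groups over a local field $F$. Given representations $\pi$ of $GL_m$ and $\sigma$ of $G_k$, parabolic induction produces a representation $\pi \rtimes \sigma$ of $G_{m+k}$. For tempered $\sigma$ two classical theorems govern its structure. If $\pi$ is a positive twist of a tempered representation then $\pi \rtimes \sigma$ has a unique irreducible quotient \cite{Lan89}. If $\pi$ is tempered then its decomposition is controlled by intertwining operators \cite{KS80,Gol94}.

Both theorems rest on the asymptotics of the matrix coefficients of $\sigma$. The representations one meets in the discrete automorphic spectrum, however, are often not tempered. For general linear groups there is a substitute which needs no temperedness. Call an irreducible $\pi$ \emph{real} (or $\square$-irreducible) if $\pi \times \pi$ is irreducible. Kang, Kashiwara, Kim and Oh \cite{KKKO15} discovered that the product of a real simple module with any simple module has simple head and socle, and Lapid and M\'inguez \cite{LM18} carried this over to $p$-adic $GL_n$. The literal analogue for classical groups already fails for $SL_2$, and results for non-tempered $\sigma$ have been obtained one family of $\pi$ at a time.

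Here we prove a version of the theorem of \cite{KKKO15} for classical groups over all local fields of characteristic different from $2$. The obstruction to it is a pole of an intertwining operator of $GL_{2m}$ which does not involve $\sigma$. We treat the case where there is no pole, and the case where $\pi$ is self-dual and the pole is simple. Together these give both of the classical theorems above without the temperedness of $\sigma$.

\subsection*{Unique irreducible quotients}
Write $\nu = |\det|$, and let $\pi^\theta$ be the contragredient of $\pi$ (the conjugate contragredient for unitary groups). There are standard intertwining operators
$$R_{\pi,\pi'}(s): \pi\nu^s \times \pi' \to \pi' \times \pi\nu^s, \qquad M_{\pi,\sigma}(s): \pi\nu^s \rtimes \sigma \to \pi^\theta\nu^{-s} \rtimes \sigma.$$
Let $\rmat{\pi,\sigma}: \pi \rtimes \sigma \to \pi^\theta \rtimes \sigma$ be the leading Laurent coefficient of $M_{\pi,\sigma}(s)$ at $s=0$.

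\begin{Theorem}[cf. Theorem \ref{thm:head}]\label{thm:introhead}
Let $\pi$ be real and suppose that $R_{\pi,\pi^\theta}(s)$ is holomorphic at $s=0$. Then for every irreducible $\sigma$ the image of $\rmat{\pi,\sigma}$ is irreducible. It is the unique irreducible quotient of $\pi \rtimes \sigma$ and the unique irreducible subrepresentation of $\pi^\theta \rtimes \sigma$, and it occurs once as a composition factor of $\pi \rtimes \sigma$.
\end{Theorem}

The holomorphy is automatic when the Langlands exponents of $\pi$ are positive. Thus the theorem applies to $\pi = \tau\nu^s$ when $\tau$ is tempered and $\re s > 0$, and when $\tau$ is generic unitary and $\re s \geq \frac12$ (Corollary \ref{cor:langlands}). It also reduces the irreducibility of $\pi_1 \times \cdots \times \pi_r \rtimes \sigma$, for $\pi_i$ as in the theorem, to that of products of two factors (Corollary \ref{cor:binary}).

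The earlier results we know of concern $p$-adic fields. Jantzen \cite{Jan14} and Atobe--M\'inguez \cite{AM23} treated powers of a non-self-dual supercuspidal representation, which leads to the theory of derivatives. Atobe \cite{Ato22} treated sufficiently large twists of Speh representations, and all twists when $\sigma$ is of Arthur type. For supercuspidal $\sigma$ there are irreducibility criteria of Lapid--Tadi\'c \cite{LT20}. These arguments depend on computations with Jacquet modules. Ours do not, and so they apply unchanged to real and complex groups.

\subsection*{Unitary induction}
When $\pi \cong \pi^\theta$ the operator $\rmat{\pi,\sigma}$ is an endomorphism of $\pi \rtimes \sigma$.

\begin{Theorem}[cf. Theorem \ref{thm:selfdual}]\label{thm:introselfdual}
Let $\delta \cong \delta^\theta$ be a discrete series representation and let $\sigma$ be irreducible. Then exactly one of the following holds.
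\begin{enumerate}
\item $\rmat{\delta,\sigma}$ is a scalar and $\delta \rtimes \sigma$ is irreducible.
\item $\rmat{\delta,\sigma}$ has two eigenspaces, which are irreducible, inequivalent, and span $\delta \rtimes \sigma$.
\item $\rmat{\delta,\sigma}^2 = 0$ and its image is the unique irreducible subrepresentation of $\delta \rtimes \sigma$.
\end{enumerate}
\end{Theorem}

For unitary $\sigma$ the last case cannot occur. Iterating, we obtain the following result.

\begin{Theorem}[cf. Theorem \ref{thm:unitary}]\label{thm:introunitary}
Let $\delta_1, \dotsc, \delta_r$ be discrete series representations and let $\sigma$ be any irreducible unitary representation. Then $\delta_1 \times \cdots \times \delta_r \rtimes \sigma$ is multiplicity free of length $2^d$, where $d$ is the number of inequivalent $\delta_i$ for which $\delta_i \rtimes \sigma$ is reducible.
\end{Theorem}

For $\sigma$ in the discrete series this is the form taken by $R$-group theory for classical groups \cite{KS80,Gol94}. For $p$-adic $\sigma$ of Arthur type, multiplicity freeness comes from M{\oe}glin's construction of Arthur packets; see \cite{Ato22}. Our proof uses no classification of representations of $G_k$.

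\subsection*{Residues of Eisenstein series}
The discrete spectrum of a classical group is built inductively from residues of Eisenstein series attached to a cuspidal representation $\tau$ of $GL_m$ and a discrete representation $\sigma$ of a smaller group. M{\oe}glin \cite{Moe11} studied the irreducibility of such residues. At the finite places she used the structure of Arthur packets to prove that the image of the relevant intertwining operator is irreducible or zero, and at the archimedean places she worked with cohomological representations. Theorem \ref{thm:introhead} gives the irreducibility with no such restriction.

\begin{Theorem}[cf. Theorem \ref{thm:global}]\label{thm:introglobal}
For a symplectic, odd special orthogonal or unitary group over a number field, every nonzero square-integrable residual representation attached to $\tau\nu^s \otimes \sigma$ at a point with $\re s \geq \frac12$ is irreducible.
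\end{Theorem}

\subsection*{Example: $Sp_{2n}(\R)$ and $m=1$}
Let $\chi = |\cdot|^z\,\mathrm{sgn}^e$ be a character of $\R^\times$. It is real, and the poles of $R_{\chi,\chi^{-1}}(s)$ are those of $\Gamma(z + s/2)$. Hence if $z \notin \{0,-1,-2,\dotsc\}$ then $\chi \rtimes \sigma$ has a unique irreducible quotient for every irreducible representation $\sigma$ of $Sp_{2n-2}(\R)$. The point $z=0$ is covered by Theorem \ref{thm:introselfdual}. None of the excluded values can be allowed in Theorem \ref{thm:introhead}: for $n=1$ and a suitable $e$, the representation $\chi \rtimes 1$ of $SL_2(\R)$ has two (limits of) discrete series as quotients.

\subsection*{Adding a second copy of $\pi$}
As in \cite{KKKO15}, we study a subrepresentation $\tau \subset \pi \rtimes \sigma$ by inducing it with another copy of $\pi$. Every Laurent coefficient of $M_{\pi,\,\pi \rtimes \sigma}(s)$ sends $\pi \rtimes \tau$ into $\pi^\theta \rtimes \tau$. On the other hand, this operator factors as
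$$M_{\pi,\,\pi\rtimes\sigma} = R_{\pi,\pi^\theta} \circ M_{\pi,\sigma} \circ R_{\pi,\pi},$$
in the manner of Sklyanin's boundary monodromy matrices \cite{Skl88}. The right-hand factor has a scalar leading term. In Section \ref{sec:crossing} we show that the constant term of the left-hand factor is far from preserving any proper subrepresentation. This takes the place of the lemma on triple products in \cite{KKKO15,LM18}. Theorem \ref{thm:introhead} then follows from the first Laurent coefficient of the factorization, and Theorem \ref{thm:introselfdual} from the second.

\subsection*{What remains open}
We do not determine the socle of $\pi \rtimes \sigma$ for every real $\pi$. Poles of higher order are not covered, and neither are simple poles when $\pi$ is not self-dual. In particular, Theorem \ref{thm:introunitary} says nothing about non-tempered Speh representations in place of the $\delta_i$. We also work with full even orthogonal groups and do not treat their identity components.

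\section{Induced representations and intertwining operators}\label{sec:prelim}

This section fixes notation and records the standard facts about intertwining operators on which the proofs rely.

\subsection{Definitions and basic properties}
Let $F$ be a local field of characteristic different from $2$. Let $E$ be either $F$ or a quadratic \'etale $F$-algebra, with its standard involution. Fix $\epsilon = \pm 1$ and a free $E$-module $V_0$ with a nondegenerate $\epsilon$-hermitian form. Let $V_n$ be the orthogonal sum of $V_0$ and $n$ hyperbolic planes with bases $e_i, e_i^*$, and let $G_n$ be its isometry group. We put $GL_m = GL_m(E)$, $\nu = |\det|_E$ and $\theta(g) = {}^t\bar{g}^{-1}$, and write $\pi^\theta = \pi \circ \theta$. The stabilizer in $G_{m+k}$ of the span of $e_1, \dotsc, e_m$ is a parabolic subgroup with Levi factor $GL_m \times G_k$.

A \newword{representation} is smooth of finite length if $F$ is nonarchimedean, and is a Casselman--Wallach representation if $F$ is archimedean. In the latter case subrepresentations are closed and tensor products are completed. Normalized parabolic induction defines exact functors $\pi \times \pi'$ and $\pi \rtimes \sigma$, which commute with the contragredient $(\cdot)^\vee$ and satisfy
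$$(\pi \times \pi') \rtimes \sigma = \pi \rtimes (\pi' \rtimes \sigma).$$
An element $f \in \pi \rtimes \sigma$ is a function on $G_{m+k}$, equivariant on the left, with values in $\pi \otimes \sigma$. Discrete series representations are always taken to be unitary.

Fix a maximal compact subgroup $K$ in good position with respect to the standard Levi subgroups. Restriction to $K$ identifies the spaces $\pi\nu^s \rtimes \sigma$ for all $s$, compatibly with induction in stages, and similarly for general linear groups. We use these identifications whenever we take Laurent coefficients.

\subsection{Renormalized operators}
For $\re s \gg 0$ the operators $R_{\pi,\pi'}(s)$ and $M_{\pi,\sigma}(s)$ are given by the convergent integrals
$$R_{\pi,\pi'}(s)f(g) = \int_U f(c^{-1}ug)\,du, \qquad M_{\pi,\sigma}(s)f(g) = \int_N f(w^{-1}ng)\,dn.$$
Here $U$ and $N$ are the unipotent radicals of the parabolic subgroups from which the targets are induced. The element $c$ is the permutation matrix interchanging the two blocks, and we suppress the flip $\pi \otimes \pi' \to \pi' \otimes \pi$. The element $w$ sends $e_i \mapsto e_i^*$ and $e_i^* \mapsto \epsilon e_i$ for $i \leq m$, and fixes $V_k$.

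We need the following properties, for which see \cite[Chapter IV]{Wal03} and \cite[Chapter 10]{Wal92}. For orthogonal groups they follow from the connected case by restricting functions to each component.
\begin{enumerate}[(P1)]
\item Both operators extend to nonzero meromorphic families, with poles of finite order.
\item Both are functorial in each variable. In particular, if $\tau \subset \sigma$ then $M_{\pi,\sigma}(s)$ restricts to $M_{\pi,\tau}(s)$ and induces $M_{\pi,\sigma/\tau}(s)$ on the quotient.
\item The transpose of $R_{\pi,\pi'}(s)$ is $R_{\pi'^\vee,\pi^\vee}(s)$.
\item The operators factor along length-additive decompositions of Weyl group elements. In particular, for compatible Haar measures,
\begin{equation}\label{eq:factor}
M_{\pi,\,\pi' \rtimes \sigma}(s) = \bigl(R_{\pi',\pi^\theta}(s) \rtimes 1\bigr) \circ \bigl(1 \times M_{\pi,\sigma}(s)\bigr) \circ \bigl(R_{\pi,\pi'}(s) \rtimes 1\bigr).
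\end{equation}
\end{enumerate}
In (P3) and (P4) we have used that twisting both factors by the same power of $\nu$ does not change $R_{\pi,\pi'}(s)$ as an operator on functions on $K$. The right-hand side of (\ref{eq:factor}) is the composition
$$\pi\nu^s \times \pi' \rtimes \sigma \to \pi' \times \pi\nu^s \rtimes \sigma \to \pi' \times \pi^\theta\nu^{-s} \rtimes \sigma \to \pi^\theta\nu^{-s} \times \pi' \rtimes \sigma.$$

\begin{Definition}
We write $\La(\pi,\pi')$ and $\La(\pi,\sigma)$ for the orders of the poles of $R_{\pi,\pi'}(s)$ and $M_{\pi,\sigma}(s)$ at $s=0$. The \newword{renormalized operators}
$$\rmat{\pi,\pi'}: \pi \times \pi' \to \pi' \times \pi, \qquad \rmat{\pi,\sigma}: \pi \rtimes \sigma \to \pi^\theta \rtimes \sigma$$
are their leading Laurent coefficients. An irreducible $\pi$ is \newword{real} if $\pi \times \pi$ is irreducible.
\end{Definition}

The renormalized operators are nonzero maps of representations. By Schur's lemma, $\rmat{\pi,\pi}$ is a nonzero scalar when $\pi$ is real. By (P2) we have
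\begin{equation}\label{eq:subquotient}
\La(\pi,\sigma') \leq \La(\pi,\sigma) \quad \text{for every nonzero subquotient } \sigma' \text{ of } \sigma,
\end{equation}
and likewise for $\La(\pi,\pi')$ in each variable.

\subsection{Examples for $GL_m$}
We will also use three facts about general linear groups.
\begin{enumerate}[(G1)]
\item A product of irreducible unitary representations is irreducible \cite{Ber84,Vog86,Bar03}. Hence every twist of an irreducible unitary representation is real.
\item If $\delta, \delta'$ are discrete series representations then $R_{\delta,\delta'}(s)$ is holomorphic for $\re s > 0$. When $E$ is a field, it is holomorphic at $s=0$ if $\delta \not\cong \delta'$, and has a simple pole there if $\delta \cong \delta'$ \cite[Part I]{MW89}.
\item Every irreducible $\pi$ is the Langlands quotient of some $\delta_1\nu^{x_1} \times \cdots \times \delta_r\nu^{x_r}$, with $\delta_i$ in the discrete series and $x_1 \geq \cdots \geq x_r$. We call the $x_i$ the \newword{exponents} of $\pi$. If $\pi$ is generic and unitary then $|x_i| < \frac12$ for all $i$ \cite{Tad86,Vog86}.
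\end{enumerate}
When $E = F \times F$, the exponents of $\pi$ are those of its two tensor factors.

\begin{Lemma}\label{lem:positive}
If all exponents of $\pi$ are positive, then $R_{\pi,\pi^\theta}(s)$ is holomorphic at $s=0$.
\end{Lemma}
\begin{proof}
We may argue in each factor of $E$ separately. By (G3), $\pi$ is a quotient of a product $S$ of representations $\delta_i\nu^{x_i}$ with $x_i>0$, and $\pi^\theta$ is a quotient of a product $S'$ of representations $\delta'_j\nu^{-y_j}$ with $y_j>0$. By (P4), $R_{S,S'}(s)$ is a composition of operators induced from the $R_{\delta_i,\delta'_j}(s + x_i + y_j)$. These are holomorphic at $s=0$ by (G2), and the claim follows from (P2).
\end{proof}

\section{The crossing lemma}\label{sec:crossing}

Let $\tau'$ be a subrepresentation of $\pi' \rtimes \sigma$. In this section we show that moving $\pi$ past $\pi'$ loses all trace of $\tau'$. For $f \in \pi \rtimes \tau'$, each Laurent coefficient of $(R_{\pi,\pi'}(s) \rtimes 1)f$ can be viewed as an element of $\pi' \rtimes (\pi \rtimes \sigma)$. Its value at the identity thus lies in $\pi' \otimes (\pi \rtimes \sigma)$.

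\begin{Lemma}\label{lem:crossing}
Let $\pi$, $\pi'$, $\sigma$ be irreducible and let $\tau' \subset \pi' \rtimes \sigma$ be a nonzero subrepresentation. There is a subset $\cT \subset \pi \rtimes \tau'$ with the following properties.
\begin{enumerate}[(i)]
\item For $f \in \cT$, the coefficients of the negative powers of $s$ in $(R_{\pi,\pi'}(s) \rtimes 1)f$ vanish at the identity. Let $J(f) \in \pi' \otimes (\pi \rtimes \sigma)$ be the value at the identity of the coefficient of $s^0$.
\item If a subrepresentation $\tau \subset \pi \rtimes \sigma$ satisfies $J(\cT) \subset \pi' \otimes \tau$, then $\tau = \pi \rtimes \sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\pi$, $\pi'$, $\sigma$ be representations of $GL_m$, $GL_{m'}$, $G_k$, and write
$$V_{m+m'+k} = X \oplus X' \oplus V_k \oplus X'^* \oplus X^*,$$
where $X$ is spanned by the first $m$ vectors $e_i$ and $X'$ by the next $m'$. Let $Q$ be the stabilizer of $X$, and let $\oN$ be the unipotent radical of the stabilizer of $X^*$. Let $L = GL(X \oplus X')$, and let $H$ be the isometry group of $X \oplus V_k \oplus X^*$. We write $Q_L, \oN_L$ and $Q_H, \oN_H$ for the intersections of $Q, \oN$ with these two subgroups.

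We have $c^{-1}Uc = \oN_L$. Moreover, $cHc^{-1}$ is the factor $G_{m+k}$ of the Levi subgroup from which $\pi' \rtimes (\pi \rtimes \sigma)$ is induced. Identify $H$ with $G_{m+k}$ by means of $c$. For $\re s \gg 0$, the value of $(R_{\pi,\pi'}(s) \rtimes 1)f$ at the identity is then the function
\begin{equation}\label{eq:integral}
h \mapsto \int_{\oN_L} f_s(nhc^{-1})\,dn, \qquad h \in H.
\end{equation}
Here $f_s \in \pi\nu^s \times \pi' \rtimes \sigma$ is the function, with values in $\pi \otimes \pi' \otimes \sigma$, which agrees with $f$ on $K$.

Choose $t \in \tau'$ with $t(1) \neq 0$, and a nonzero $v \in \pi$. For $\varphi \in C_c^\infty(\oN)$, let $f_\varphi \in \pi \rtimes \tau'$ be the function supported on $Q\oN c^{-1}$ with
$$f_\varphi(nc^{-1}) = \varphi(n)\, v \otimes t, \qquad n \in \oN.$$
We take $\cT$ to be the set of all $f_\varphi$.

We claim that for $l \in L$ and $h \in H$,
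\begin{equation}\label{eq:cells}
lh \in Q\oN \iff l \in Q_L\oN_L \ \text{ and } \ h \in Q_H\oN_H.
\end{equation}
Indeed, $g \in Q\oN$ exactly when the form pairs $X$ perfectly with $gX^*$. For $g = lh$ this is the pairing of $l^{-1}X \subset X \oplus X'$ with $hX^*$. Since $hX^*$ is orthogonal to $X'$, it is the composition of the projection $l^{-1}X \to X$ along $X'$ with the pairing of $X$ and $hX^*$. The projection is invertible exactly when $l \in Q_L\oN_L$, and the latter pairing is perfect exactly when $h \in Q_H\oN_H$. This proves the claim.

Fix $h \in H$ and let $f = f_\varphi$. Modulo $Q$, the function $g \mapsto f_s(gc^{-1})$ is supported in a compact subset of the open cell which does not depend on $s$. By (\ref{eq:cells}), the function $l \mapsto f_s(lhc^{-1})$ is therefore supported in a fixed closed subset of the compact space $Q_L \backslash L$, contained in the open cell of that space. Thus the integrand in (\ref{eq:integral}) is supported in a fixed compact set, and the integral is an entire function of $s$. This proves (i), and shows that $J(f)$ is given by (\ref{eq:integral}) at $s=0$.

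By (\ref{eq:cells}) again, $J(f_\varphi)$ vanishes outside $Q_H\oN_H$. For $n' \in \oN_H$ we have
$$J(f_\varphi)(n') = \psi(n')\, v \otimes t(1), \qquad \psi(n') = \int_{\oN_L} \varphi(nn')\,dn.$$
Multiplication $\oN_L \times \oN_H \to \oN$ is a closed embedding. Hence we can choose $\varphi$ so that $\psi$ is nonnegative, has integral $1$, and is supported in any given neighborhood of the identity.

Now suppose that $J(\cT) \subset \pi' \otimes \tau$. Since $t(1) \in \pi' \otimes \sigma$ is nonzero, there is an $\ell \in \pi'^\vee$ for which $y = (\ell \otimes 1)t(1) \in \sigma$ is nonzero. Applying $\ell$, we see that $\tau$ contains the function supported on $Q_H\oN_H$ whose restriction to $\oN_H$ is $\psi \cdot (v \otimes y)$. If $u$ lies in the annihilator $\tau^\perp \subset \pi^\vee \rtimes \sigma^\vee$, it follows that
$$\int_{\oN_H} \psi(n')\, \langle v \otimes y, u(n') \rangle\, dn' = 0.$$
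Shrinking the support of $\psi$ gives $\langle v \otimes y, u(1) \rangle = 0$.

The vectors $u(1)$, for $u \in \tau^\perp$, form a $GL_m \times G_k$-stable subspace of the irreducible representation $\pi^\vee \otimes \sigma^\vee$. This subspace is annihilated by $v \otimes y \neq 0$, so it is zero. As $\tau^\perp$ is stable under right translation, we conclude that $\tau^\perp = 0$. This proves (ii).
\end{proof}

We state separately the case in which there is no pole.

\begin{Corollary}\label{cor:crossing}
In the situation of Lemma \ref{lem:crossing}, suppose that $R_{\pi,\pi'}(s)$ is holomorphic at $s=0$. Then $\rmat{\pi,\pi'} = R_{\pi,\pi'}(0)$, and there is no proper subrepresentation $\tau \subset \pi \rtimes \sigma$ with
$$(\rmat{\pi,\pi'} \rtimes 1)(\pi \rtimes \tau') \subset \pi' \rtimes \tau.$$
\end{Corollary}
\begin{proof}
For $f \in \cT$ the value of $(R_{\pi,\pi'}(0) \rtimes 1)f$ at the identity is $J(f)$. Both claims now follow from Lemma \ref{lem:crossing}(ii), the first by taking $\tau = 0$.
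\end{proof}

\section{The holomorphic case}\label{sec:holomorphic}

We now combine Corollary \ref{cor:crossing} with the factorization (\ref{eq:factor}) to prove Theorem \ref{thm:introhead}.

\subsection{Heads and socles}
The proof of part (iii) below follows that of \cite[Theorem 4.1.1]{KKKO18}.

\begin{Theorem}\label{thm:head}
Let $\pi$ be real, and suppose that $R_{\pi,\pi^\theta}(s)$ is holomorphic at $s=0$. Let $\sigma$ be irreducible and put $\Sigma = \im \rmat{\pi,\sigma}$. Then
\begin{enumerate}[(i)]
\item $\ker \rmat{\pi,\sigma}$ contains every proper subrepresentation of $\pi \rtimes \sigma$, so that $\Sigma$ is the unique irreducible quotient of $\pi \rtimes \sigma$,
\item $\Sigma$ is the unique irreducible subrepresentation of $\pi^\theta \rtimes \sigma$,
\item $\Sigma$ occurs exactly once as a composition factor of $\pi \rtimes \sigma$, and
\item $\Hom(\pi \rtimes \sigma, \pi^\theta \rtimes \sigma)$ is spanned by $\rmat{\pi,\sigma}$.
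\end{enumerate}
\end{Theorem}

\begin{proof}
Put $I = \pi \rtimes \sigma$, $\rmat{} = \rmat{\pi,\sigma}$ and $a = \La(\pi,\pi) + \La(\pi,\sigma)$. By (\ref{eq:factor}) with $\pi' = \pi$, the operator $M_{\pi,I}(s)$ has a pole of order at most $a$. Since $\rmat{\pi,\pi}$ is a nonzero scalar, the coefficient of $s^{-a}$ is a nonzero multiple of
$$B = (\rmat{\pi,\pi^\theta} \rtimes 1) \circ (1 \times \rmat{}): \pi \rtimes I \to \pi^\theta \rtimes I.$$

Let $\tau \subset I$ be a subrepresentation. By (P2) we have $B(\pi \rtimes \tau) \subset \pi^\theta \rtimes \tau$. Since induction is exact, this says that
$$(\rmat{\pi,\pi^\theta} \rtimes 1)\bigl(\pi \rtimes \rmat{}(\tau)\bigr) \subset \pi^\theta \rtimes \tau.$$
If $\rmat{}(\tau) \neq 0$, then Corollary \ref{cor:crossing} with $\pi' = \pi^\theta$ and $\tau' = \rmat{}(\tau)$ gives $\tau = I$. As $\rmat{} \neq 0$, this proves (i).

For (ii), let $\pi_1 = (\pi^\theta)^\vee$. This representation is real, and $\pi_1^\theta = \pi^\vee$. By (P3) the operator $R_{\pi_1,\pi_1^\theta}(s)$ is the transpose of $R_{\pi,\pi^\theta}(s)$, so it is holomorphic at $s=0$. By (i), $\pi_1 \rtimes \sigma^\vee$ has a unique maximal proper subrepresentation. Its contragredient $\pi^\theta \rtimes \sigma$ therefore has a unique irreducible subrepresentation, which must be $\Sigma$.

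For (iii), let $\tau_0 = \ker \rmat{}$, which we may assume is nonzero. The operator $B$ vanishes on $\pi \rtimes \tau_0$, so $\La(\pi,\tau_0) < a$. On the other hand, Corollary \ref{cor:crossing} with $\tau' = \Sigma$ shows that $B(\pi \rtimes I)$ is not contained in $\pi^\theta \rtimes \tau_0$. Hence $B$ induces a nonzero map on $\pi \rtimes (I/\tau_0)$, and so $\La(\pi,\Sigma) = a$. By (\ref{eq:subquotient}), $\Sigma$ is not a subquotient of $\tau_0$.

Finally, the image of a nonzero map $\pi \rtimes \sigma \to \pi^\theta \rtimes \sigma$ has $\Sigma$ as its unique irreducible quotient by (i), and contains $\Sigma$ by (ii). By (iii) the image equals $\Sigma$, and (iv) follows from Schur's lemma.
\end{proof}

\subsection{Consequences}
The first consequence is the Langlands quotient theorem for arbitrary $\sigma$.

\begin{Corollary}\label{cor:langlands}
The conclusions of Theorem \ref{thm:head} hold for every irreducible $\sigma$ and every real $\pi$ with positive exponents. In particular, they hold for $\pi = \tau\nu^s$ when $\tau$ is irreducible tempered and $\re s > 0$, and when $\tau$ is irreducible generic unitary and $\re s \geq \frac12$.
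\end{Corollary}
\begin{proof}
Combine Theorem \ref{thm:head} with Lemma \ref{lem:positive}, (G1) and (G3).
\end{proof}

\begin{Remark}
Reality cannot be dropped. Over a $p$-adic field there is an irreducible $Z$ such that $Z \times Z$ is decomposable \cite{Lec03,LM18}. Take $\sigma_0$ irreducible and $x \gg 0$ generic, so that $\pi = Z\nu^x$ has positive exponents and $\sigma = \pi \rtimes \sigma_0$ is irreducible. Then $\pi \rtimes \sigma$ is decomposable.
\end{Remark}

The second consequence is that irreducibility can be tested on pairs.

\begin{Corollary}\label{cor:binary}
Let $\pi_1, \dotsc, \pi_r$ satisfy the hypotheses of Theorem \ref{thm:head}, and let $\sigma$ be irreducible. Suppose that all $\pi_i \rtimes \sigma$ are irreducible, and that $\pi_i \times \pi_j$ and $\pi_j \times \pi_i^\theta$ are irreducible for $i<j$. Then $\pi_1 \times \cdots \times \pi_r \rtimes \sigma$ is irreducible.
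\end{Corollary}
\begin{proof}
By induction, $\sigma' = \pi_2 \times \cdots \times \pi_r \rtimes \sigma$ is irreducible. Iterating (\ref{eq:factor}), we write $M_{\pi_1,\sigma'}(s)$ as a composition of operators induced from $R_{\pi_1,\pi_j}(s)$, $M_{\pi_1,\sigma}(s)$ and $R_{\pi_j,\pi_1^\theta}(s)$, where $j \geq 2$. The leading coefficient of each of these is a nonzero map out of an irreducible representation, hence is injective. The composition of the induced maps is then injective, and so it equals $\rmat{\pi_1,\sigma'}$. The claim follows from Theorem \ref{thm:head}(i).
\end{proof}

\section{The self-dual case}\label{sec:selfdual}

Throughout this section $E$ is a field. When $\pi \cong \pi^\theta$ we fix such an isomorphism once and for all. We use it to regard $\rmat{\pi,\sigma}$ as an endomorphism of $\pi \rtimes \sigma$ and to identify $R_{\pi',\pi^\theta}(s)$ with $R_{\pi',\pi}(s)$.

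\subsection{The second Laurent coefficient}
By (G1) and (G2), the following result applies to every self-dual discrete series representation.

\begin{Theorem}\label{thm:selfdual}
Let $\pi \cong \pi^\theta$ be real, and suppose that $R_{\pi,\pi}(s)$ has a simple pole at $s=0$. Let $\sigma$ be irreducible, and put $I = \pi \rtimes \sigma$ and $\rmat{} = \rmat{\pi,\sigma}$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $\rmat{}$ is a nonzero scalar and $I$ is irreducible.
\item $I$ is the direct sum of two inequivalent irreducible representations, on which $\rmat{}$ acts by scalars $\lambda$ and $-\lambda$ with $\lambda \neq 0$.
\item $\rmat{}^2 = 0$ and $\im \rmat{}$ is the unique irreducible subrepresentation of $I$.
\end{enumerate}
If $\pi$ and $\sigma$ are unitary then (iii) does not occur.
\end{Theorem}

\begin{proof}
Restriction to $K$ identifies the four representations involved in (\ref{eq:factor}), for $\pi' = \pi$, with a single space $\cH$ of functions $K \to \pi \otimes I$. For a subrepresentation $\tau \subset I$, let $\cH_\tau$ be the subspace of functions with values in $\pi \otimes \tau$. By (P2), every Laurent coefficient of $M_{\pi,I}(s)$ preserves $\cH_\tau$.

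The two outer factors in (\ref{eq:factor}) are now the same operator on $\cH$. With $b = \La(\pi,\sigma)$, we expand
$$R_{\pi,\pi}(s) \rtimes 1 = \gamma s^{-1}(1 + s\rho + \cdots), \qquad M_{\pi,\sigma}(s) = s^{-b}(\rmat{} + s\,\mathbf{t} + \cdots),$$
where $\gamma = \rmat{\pi,\pi}$ is a nonzero scalar. The operators $1 \times \rmat{}$ and $1 \times \mathbf{t}$ act on $\cH$ pointwise, through $1 \otimes \rmat{}$ and $1 \otimes \mathbf{t}$. Up to the factor $\gamma^2$, the first two Laurent coefficients of $M_{\pi,I}(s)$ are
\begin{equation}\label{eq:two}
1 \times \rmat{} \qquad \text{and} \qquad \rho \circ (1 \times \rmat{}) + 1 \times \mathbf{t} + (1 \times \rmat{}) \circ \rho.
\end{equation}

Let $\tau \subset I$ be irreducible. Since the first operator in (\ref{eq:two}) preserves $\cH_\tau$, the endomorphism $\rmat{}$ preserves $\tau$, and so acts on it by a scalar $\lambda$. Since the second also preserves $\cH_\tau$, we have
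\begin{equation}\label{eq:second}
\bigl(1 \times (\rmat{} + \lambda)\bigr)\rho f + (1 \times \mathbf{t})f \in \cH_\tau \qquad \text{for all } f \in \cH_\tau.
\end{equation}

Apply Lemma \ref{lem:crossing} with $\pi' = \pi$ and $\tau' = \tau$, and let $f \in \cT$. The coefficients of $s^{-1}$ and $s^0$ in $(R_{\pi,\pi}(s) \rtimes 1)f$ are $\gamma f$ and $\gamma\rho f$. Thus $f(1) = 0$ and $\gamma(\rho f)(1) = J(f)$. Evaluating (\ref{eq:second}) at the identity gives
$$\bigl(1 \otimes (\rmat{} + \lambda)\bigr)J(f) \in \pi \otimes \tau.$$
In other words $J(\cT) \subset \pi \otimes \tau''$, where $\tau''$ is the preimage of $\tau$ under $\rmat{} + \lambda$. By Lemma \ref{lem:crossing}(ii) we have $\tau'' = I$, that is, $(\rmat{} + \lambda)I \subset \tau$.

The endomorphism $\rmat{} + \lambda$ is nonzero. Otherwise, restricting it to $\tau$ would give $2\lambda = 0$, and then $\rmat{} = 0$. We conclude that
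\begin{equation}\label{eq:key}
\tau = (\rmat{} + \lambda)I \quad \text{whenever } \tau \subset I \text{ is irreducible and } \rmat{}|_\tau = \lambda.
\end{equation}
In particular $\rmat{}^2 = \lambda^2$, and $\tau$ is determined by $\lambda$.

Fix one irreducible $\tau \subset I$. If $\lambda = 0$ then $\rmat{}^2 = 0$, and (\ref{eq:key}) gives case (iii). If $\lambda \neq 0$ then $I$ is the direct sum of the eigenspaces $(\rmat{} + \lambda)I = \tau$ and $(\rmat{} - \lambda)I$. If the second is zero we are in case (i). Otherwise it contains an irreducible subrepresentation, and equals it by (\ref{eq:key}). The two eigenspaces are inequivalent, because by (\ref{eq:key}) the representation $I$ has only two irreducible subrepresentations. This is case (ii).

Finally, suppose that $\pi$ and $\sigma$ are unitary, so that $I$ is semisimple. In case (iii) we would have $I = \im \rmat{}$, which contradicts $\rmat{}^2 = 0$.
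\end{proof}

\subsection{Induction from tempered representations}
Let $\delta \cong \delta^\theta$ be a discrete series representation and let $\Sigma$ be irreducible and unitary. By Theorem \ref{thm:selfdual}, $\rmat{\delta,\Sigma}$ is invertible, and it is a scalar if and only if $\delta \rtimes \Sigma$ is irreducible. In that case we denote the scalar by $c_\delta(\Sigma)$. By (P2) it depends only on the isomorphism class of $\Sigma$.

For any discrete series representation $\delta'$, the maps $\rmat{\delta,\delta'}$ and $\rmat{\delta',\delta}$ are isomorphisms by (G1). Their composition is a nonzero scalar $\gamma(\delta,\delta')$.

\begin{Lemma}\label{lem:step}
Let $\delta$, $\delta'$, $\Sigma$ be as above, and let $\Sigma'$ be an irreducible summand of $\delta' \rtimes \Sigma$.
\begin{enumerate}[(i)]
\item If $\delta \rtimes \Sigma$ is irreducible then so is $\delta \rtimes \Sigma'$, and $c_\delta(\Sigma') = \gamma(\delta,\delta')\,c_\delta(\Sigma)$.
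\item If $\delta \rtimes \Sigma$ is reducible and $\delta' \not\cong \delta$, then $\delta \rtimes \Sigma'$ is reducible.
\item If $\delta \rtimes \Sigma$ is reducible and $\delta' = \delta$, then $\delta \rtimes \Sigma'$ is irreducible. The values of $c_\delta$ on the two summands of $\delta \rtimes \Sigma$ differ by a sign.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\gamma = \gamma(\delta,\delta')$ and $u = \rmat{\delta,\delta'} \rtimes 1$. The leading coefficients of all three factors in (\ref{eq:factor}) are invertible, so
\begin{equation}\label{eq:conj}
\rmat{\delta,\,\delta' \rtimes \Sigma} = \gamma\, u^{-1} \circ (1 \times \rmat{\delta,\Sigma}) \circ u.
\end{equation}
This operator is invertible, so by (P2) its restriction to $\delta \rtimes \Sigma'$ is $\rmat{\delta,\Sigma'}$. Claim (i) follows at once.

If $\delta' = \delta$ then $u$ is a scalar. Hence $\rmat{\delta,\Sigma'}$ is $\gamma$ times the eigenvalue of $\rmat{\delta,\Sigma}$ on $\Sigma'$, which proves (iii).

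For (ii), suppose that $\rmat{\delta,\Sigma'}$ is a scalar $z$. By (\ref{eq:conj}),
$$u(\delta \rtimes \Sigma') \subset \delta' \rtimes \ker(\rmat{\delta,\Sigma} - z/\gamma).$$
Since $\delta' \not\cong \delta$, the operator $R_{\delta,\delta'}(s)$ is holomorphic at $s=0$ by (G2). Corollary \ref{cor:crossing} then shows that the kernel is all of $\delta \rtimes \Sigma$. Thus $\rmat{\delta,\Sigma}$ is a scalar, contrary to the reducibility of $\delta \rtimes \Sigma$.
\end{proof}

\begin{Theorem}\label{thm:unitary}
Let $\delta_1, \dotsc, \delta_r$ be discrete series representations and let $\sigma$ be irreducible and unitary. Let $d$ be the number of inequivalent $\delta_i$ such that $\delta_i \rtimes \sigma$ is reducible. These $\delta_i$ are self-dual, and $\delta_r \times \cdots \times \delta_1 \rtimes \sigma$ is a direct sum of $2^d$ pairwise inequivalent irreducible representations.
\end{Theorem}
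\begin{proof}
If $\delta \not\cong \delta^\theta$ is a discrete series representation, then Theorem \ref{thm:head} applies to it by (G1) and (G2). For every irreducible unitary $\Sigma$, the representation $\delta \rtimes \Sigma$ is then semisimple with a unique maximal proper subrepresentation, hence is irreducible. This gives the assertion about self-duality.

Inducing one factor at a time, we write $\delta_r \times \cdots \times \delta_1 \rtimes \sigma$ as a direct sum indexed by chains $\sigma = \Sigma_0, \Sigma_1, \dotsc, \Sigma_r$, where $\Sigma_j$ is an irreducible summand of $\delta_j \rtimes \Sigma_{j-1}$. The summand indexed by such a chain is $\Sigma_r$.

By Lemma \ref{lem:step} and induction on $j$, for a self-dual $\delta$ the representation $\delta \rtimes \Sigma_j$ is reducible if and only if $\delta \rtimes \sigma$ is reducible and $\delta$ is not isomorphic to any of $\delta_1, \dotsc, \delta_j$. In that case it has two summands. Hence there are $2^d$ chains.

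Consider two chains $(\Sigma_i)$ and $(\Sigma'_i)$ which first differ at step $j$, and put $\delta = \delta_j$. By Lemma \ref{lem:step}(iii) we have $c_\delta(\Sigma_j) = -c_\delta(\Sigma'_j) \neq 0$. By Lemma \ref{lem:step}(i), each later step multiplies both sides by the same nonzero constant. Therefore $c_\delta(\Sigma_r) \neq c_\delta(\Sigma'_r)$, and so $\Sigma_r \not\cong \Sigma'_r$.
\end{proof}

\section{Residues of Eisenstein series}\label{sec:global}

We finish by passing to a number field $k$ with ad\`ele ring $\A$. Let $G$ be a symplectic, odd special orthogonal or unitary group over $k$. Let $P$ be a maximal parabolic subgroup with Levi factor $GL_m(E) \times G'$, where $E$ is $k$ or the quadratic extension defining $G$. An odd orthogonal group is the product of its identity component with $\{\pm 1\}$, so Corollary \ref{cor:langlands} applies to $G(k_v)$ at every place $v$. For unitary groups, this includes the places which split in $E$.

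Let $\tau$ be a unitary cuspidal automorphic representation of $GL_m(\A_E)$, and let $\sigma$ be an irreducible subrepresentation of the discrete spectrum of $G'(\A)$. For $\varphi$ in the space of $K$-finite vectors of $\tau\nu^s \rtimes \sigma$, the Eisenstein series $E(\varphi,s)$ is meromorphic in $s$ \cite{MW95}. Suppose that all $E(\varphi,s)$ have a pole of order at most $l$ at $s_0$. Then
$$\varphi \mapsto \lim_{s \to s_0} (s-s_0)^l E(\varphi,s)$$
is an equivariant map from $\tau\nu^{s_0} \rtimes \sigma$ to the space of automorphic forms on $G(\A)$. We call its image a \newword{residual representation} at $s_0$.

\begin{Theorem}\label{thm:global}
Suppose that $\re s_0 \geq \frac12$. Then $\tau_v\nu^{s_0} \rtimes \sigma_v$ has a unique irreducible quotient $\Sigma_v$ at every place $v$. Every nonzero square-integrable residual representation at $s_0$ is irreducible, and is isomorphic to $\bigotimes'_v \Sigma_v$. If $\tau$ is tempered at every place, the same holds whenever $\re s_0 > 0$.
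\end{Theorem}
\begin{proof}
Put $I_v = \tau_v\nu^{s_0} \rtimes \sigma_v$. Each $\tau_v$ is generic and unitary, so by Corollary \ref{cor:langlands} the representation $I_v$ has a unique maximal proper subrepresentation $I_v^0$. At the archimedean places the same is true of the underlying Harish-Chandra module, which we now use. Write $\cI = \bigotimes'_v I_v = I_v \otimes \cI^v$.

A square-integrable residual representation $\Pi$ is an admissible unitarizable quotient of $\cI$, so it is a direct sum of irreducible admissible representations. Each of these is a restricted tensor product, hence $\Pi$ is semisimple under $G(k_v)$ for every $v$. For $x \in \cI^v$ the image of $I_v \otimes x$ in $\Pi$ is thus a semisimple quotient of $I_v$. It follows that $I_v^0 \otimes \cI^v$ maps to zero, and so $\Pi$ is a quotient of
$$\cI \Big/ \sum_v I_v^0 \otimes \cI^v.$$
If the spherical vector of $I_v$ lies in $I_v^0$ for infinitely many $v$, this quotient is zero. Otherwise it is $\bigotimes'_v \Sigma_v$, which is irreducible. Since $\Pi \neq 0$, the theorem follows.
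\end{proof}

\end{document}
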